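\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\iin}{in}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Gorenstein initial modules for Gorenstein ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset S$ be a Gorenstein ideal with a square-free initial ideal whose simplicial complex is a pseudomanifold, possibly with boundary. We prove that the module $S/I$ has a Gr\"obner degeneration to a direct sum of Stanley--Reisner rings of cones over homology spheres, all with the same center of symmetry. For Gorenstein ideals of symmetric minors of any size the summands are complete intersections. We also give a prime ideal that satisfies the hypothesis but has no square-free Gorenstein initial ideal in any system of coordinates.
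\end{abstract}

\maketitle

\section{Introduction}

Let $S=\KK[x_1,\dots,x_n]$ be a positively graded polynomial ring over a field, and let $R=S/I$ be a graded Gorenstein quotient. A square-free Gorenstein initial ideal of $I$, when there is one, is the Stanley--Reisner ideal of an iterated cone over a homology sphere. It makes the theory of face numbers of spheres available for $R$.

Such initial ideals have been found for Hibi rings and Pl\"ucker relations \cite{RW}, for Pfaffians \cite{JW} and for ideals of generic minors \cite{CHT,SW}. For the $t$-minors of a generic symmetric $N\times N$ matrix, with $N-t$ even, the case $t=2$ is in \cite{CHT}. Conca, De Negri and Welker \cite{CDW} settled $t=N-2$ and left the intermediate sizes open. All these ideals have a familiar square-free initial ideal, whose complex is a ball and is rarely Gorenstein, and each result rests on a new term order designed for the family. A general theorem exists for toric ideals: by Bruns and R\"omer \cite{BR}, a Gorenstein toric ideal with a square-free initial ideal also has a square-free Gorenstein one.

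We show that the theorem of Bruns and R\"omer fails for general prime ideals, and that a version of it holds in great generality once $R$ is presented as an $S$-module with more generators than just $1$. No new term order on $S$ is needed. The spheres are already present, as links, in the familiar initial complex.

Call a pure simplicial complex a \emph{pseudomanifold} if every ridge, that is, every face of codimension one, lies in at most two facets. Our only hypothesis is that $I$ has a square-free initial ideal whose complex is a pseudomanifold. It holds for toric ideals with a regular unimodular triangulation and for algebras with straightening law on distributive lattices. It holds for Schubert determinantal ideals \cite{KM2}, Kazhdan--Lusztig ideals \cite{Kn,WY} and symmetric determinantal ideals \cite{EFRW}, whose initial complexes are subword complexes. Section~\ref{s:cons} draws three consequences: a degeneration to monomial complete intersections for symmetric minors of all Gorenstein sizes, the strong Lefschetz property, and a common generalization of the $\gamma$-positivity theorems of Br\"and\'en \cite{Br} and Karu \cite{Karu,Gal}. We do not construct a single Gorenstein initial ideal for the symmetric minors, and we do not know whether the hypothesis on ridges can be dropped.

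The idea is to order the elements $f\in R$ by the leading terms of $f\sqrt{\Omega}$, where $\Omega$ generates the canonical module. For a toric ring this translates the lattice by half of the Gorenstein point. That translation is implicit in Br\"and\'en's work on graded posets \cite{Br}. The closest earlier result is \cite[Theorem 3.1]{GalP}, which expresses the $h^*$-polynomial of a Gorenstein polytope through links in a unimodular triangulation; so we claim no novelty for the toric case of part (4) below. In general there is no lattice to translate. We replace it by the leading exponents of $\Omega$, a relative of the weight function of Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise \cite{MN}, and we control these with the Cartier operator. For earlier uses of the Frobenius in the study of square-free degenerations see \cite{Kn,CV}.

We write $\st G=\{\tau : \tau\cup G\in\Delta\}$ and $\lk G$ for the star and the link of a face $G$ of $\Delta$, and $x_G=\prod_{i\in G}x_i$. Our results are the following.

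\begin{Theorem}\label{main}
Let $R=S/I$ be Gorenstein with $a$-invariant $a$. Suppose that $\iin_\prec(I)=I_\Delta$ for a term order $\prec$ and a pseudomanifold $\Delta$. Then there are a set $\cG$ of faces of $\Delta$ and homogeneous elements $u_G\in R$, $G\in\cG$, such that:
\begin{enumerate}
\item every facet of $\Delta$ contains exactly one $G\in\cG$, and $\lk G$ is a homology sphere over $\KK$ for every $G\in\cG$;
\item $\deg u_G=(\deg x_G+a)/2$;
\item the map $\bigoplus_{G\in\cG}S\varepsilon_G\to R$, $\varepsilon_G\mapsto u_G$, is surjective, and for a suitable term order its kernel has the initial module $\bigoplus_{G\in\cG}I_{\st G}\,\varepsilon_G$, a direct sum of square-free Gorenstein ideals;
\item if the grading is standard, then
$$h_R(z)=\sum_{G\in\cG}z^{(|G|+a)/2}\,h_{\lk G}(z),$$
and all the summands are symmetric about the center of $h_R(z)$.
\end{enumerate}
\end{Theorem}

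\begin{Theorem}\label{counter}
Over every algebraically closed field there is a prime complete intersection $I$ of height $2$ in a standard graded polynomial ring that satisfies the hypotheses of Theorem~\ref{main}, but has no square-free Gorenstein initial ideal for any linear coordinates and any term order.
\end{Theorem}

\section{Generalities}

Through Section~\ref{s:module} we keep the hypotheses of Theorem~\ref{main}. Put $d=\dim R$. If $d=0$ then $R=\KK$ and there is nothing to prove, so let $d\ge1$.

A square-free initial ideal of a Cohen--Macaulay ideal is Cohen--Macaulay, by Conca and Varbaro \cite{CV}. Hence $\Delta$ is Cohen--Macaulay over $\KK$. In particular its stars are \emph{strongly connected}: any two facets containing a face $\tau$ are joined by a sequence of facets containing $\tau$ in which consecutive members share a ridge. A \emph{boundary ridge} is a ridge lying in only one facet. A face is \emph{interior} if it is contained in no boundary ridge.

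For $\mu\in\QQ^n$ we denote the entries by $\mu(v)$, and we set $\deg\mu=\sum_v\mu(v)\deg x_v$. The unit vectors are $e_v$, and $e_\tau=\sum_{v\in\tau}e_v$. Choose $w\in\mathbb{R}^n_{>0}$ with entries linearly independent over $\QQ$ and with $\iin_w(I)=I_\Delta$. We call $w\cdot\mu$ the \emph{weight} of $\mu$, and from now on $\mu\prec\nu$ means $w\cdot\mu<w\cdot\nu$. This is a total order on $\QQ^n$.

\subsection*{Expansions along a face}
For $\tau\in\Delta$ let $\hS_\tau$ be the ring of formal series in the monomials of $S[x_\tau^{-1}]$ that have only finitely many terms above any given weight. Every nonzero series has a leading term, and a series whose leading exponent is supported on $\tau$ is a unit. Put $\hR_\tau=\hS_\tau/I\hS_\tau$, so that $\hR_\emptyset=R$. Call a monomial $x^\mu$ of $S[x_\tau^{-1}]$ \emph{standard} if $\supp\mu\cup\tau\in\Delta$.

Every $f\in\hR_\tau$ is represented by a unique series of standard monomials. Indeed, a reduction step by a fixed Gr\"obner basis lowers weights by at least a fixed positive amount, so the division algorithm converges. For uniqueness, truncate the coefficients of a nonzero element of $I\hS_\tau$. This gives an element of $IS[x_\tau^{-1}]$ with the same leading monomial, and that monomial is not standard.

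Let $m_\tau(f)$ be the leading exponent of the standard series of $f$, with $m_\tau(0)=-\infty$. If $f$ is represented by some series with leading exponent $\mu$, then $m_\tau(f)\preceq\mu$, with equality exactly when $x^\mu$ is standard. Hence, for a facet $\sigma\supseteq\tau$ and $0\neq f\in\hR_\tau$,
\begin{equation}\label{restrict}
m_\sigma(f)\preceq m_\tau(f),\quad\text{with equality if and only if }\supp m_\tau(f)\subseteq\sigma .
\end{equation}
In particular $m_\tau(f)=\max_{\sigma\supseteq\tau}m_\sigma(f)$.

For a facet $\sigma$ the ring $\hR_\sigma$ is the field of series in the variables $x_i$, $i\in\sigma$. Thus $m_\sigma(fg)=m_\sigma(f)+m_\sigma(g)$. These $d$ variables are algebraically independent in $\hR_\sigma$, so the kernel of $R\to\hR_\sigma$ is a minimal prime. We write $L_\sigma\subseteq\hR_\sigma$ for its residue field.

\subsection*{The canonical module}
Since $\iin_\prec(I)$ is square-free, $R$ is geometrically reduced. Its canonical module $\omega_R$ is therefore a graded module of rational $d$-forms on $\operatorname{Spec}R$. We use two standard facts, see \cite{Kunz} and \cite[Section 1.3]{BK}.

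\begin{enumerate}
\item[(A)] On an open set where $I$ is generated by $n-d$ elements $g_i$, the module $\omega_R$ is generated by their Poincar\'e residue. For a $d$-subset $\sigma$ this form equals
$$\pm\,\frac{\bigwedge_{j\in\sigma}dx_j}{\det(\partial g_i/\partial x_j)_{j\notin\sigma}}$$
on every component on which the denominator is nonzero.
\item[(B)] If $\KK$ is perfect of characteristic $p>0$, the Cartier operator $C$ maps $\omega_R$ into itself. It is the trace map of the Frobenius. If $y_1,\dots,y_d$ is a separating transcendence basis of a function field, $\eta=\bigwedge dy_i/y_i$ and $q=p^e$, then
$$C^e\Big(\sum_{b\in\{0,\dots,q-1\}^d}y^bf_b^{\,q}\,\eta\Big)=f_0\,\eta .$$
\end{enumerate}

Fix a homogeneous generator $\Omega$ of $\omega_R$. It has degree $-a$.

\section{The leading exponents of the canonical form}

Let $\sigma$ be a facet. The first step of the next proof shows that the $x_i$, $i\in\sigma$, form a separating transcendence basis of $L_\sigma$. So on the corresponding component we can write
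$$\Omega=\psi_\sigma\bigwedge_{i\in\sigma}\frac{dx_i}{x_i},\qquad 0\ne\psi_\sigma\in L_\sigma,\qquad\text{and we set}\qquad \kappa_\sigma=m_\sigma(\psi_\sigma).$$
The vector $\kappa_\sigma\in\ZZ^n$ is supported on $\sigma$, and $\deg\kappa_\sigma=-a$. In the toric case it lists the coordinates of the Gorenstein point in the lattice basis $\sigma$. We first describe how it changes across a ridge.

\begin{Lemma}\label{ridge}
Let $\sigma$ be a facet, $v\in\sigma$ and $\rho=\sigma\setminus\{v\}$. Let $f\in R$ have nonzero image in $\hR_\sigma$, let $\lambda>0$ be rational, and put $\mu=m_\sigma(f)+\lambda\kappa_\sigma$.
\begin{enumerate}
\item If $\rho$ is a boundary ridge, then $\kappa_\sigma(v)=1$ and $\mu(v)>0$.
\item Suppose that $\rho$ lies in a second facet $\sigma'=\rho\cup\{v'\}$, and put $\mu'=m_{\sigma'}(f)+\lambda\kappa_{\sigma'}$. If $\mu\succ\mu'$ then $\mu(v)>0$. If $\mu=\mu'$ then $\mu(v)=0$.
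\item In the situation of \textup{(2)} there is $\delta\in\ZZ^n$ with $\delta\succ0$ and
$$\kappa_\sigma-\kappa_{\sigma'}=\kappa_\sigma(v)\,\delta .$$
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: local equations.} If $\rho$ is a boundary ridge, then $I_\Delta S[x_\rho^{-1}]$ is generated by the $x_j$ with $j\notin\sigma$. Otherwise it has the same generators, with $x_{v'}$ replaced by $x_vx_{v'}$. Choose $g_j\in IS[x_\rho^{-1}]$, $j\notin\sigma$, with these leading terms.

Let $f_1,\dots,f_k$ be a Gr\"obner basis of $I$. Cancel the leading term of $f_i$ with a multiple of some $g_j$, and take a standard representation of the difference. Modulo the $g_j$ we get $f_i\equiv\sum_lb_{il}f_l$, where $b_{il}\in S[x_\rho^{-1}]$ and $\iin(b_{il}f_l)\prec\iin(f_i)$. The element $s=\det(1-(b_{il}))$ has leading term $1$, so it is a unit of $\hS_\rho$. After inverting $x_\rho$ and $s$, the $g_j$ generate $I$. By (A), on this open set $\Omega$ is a unit $u$ times their residue. The image of $u$ in $\hR_\rho$ is again a unit.

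For $i,j\notin\sigma$, all terms of $\partial g_i/\partial x_j$ are $\preceq\iin(g_i)/x_j$, and this bound is attained exactly when $i=j$. So the Jacobian determinant in (A) has leading term $1$ in the boundary case and $x_v$ in the other case. In particular it is nonzero in $L_\sigma$, which gives the assertion on separating bases. The same computation applies to $\sigma'$. We obtain
\begin{equation}\label{unit}
\kappa_\sigma=m_\sigma(u)+e_\sigma,\qquad\text{respectively}\qquad
\kappa_\sigma=m_\sigma(u)+e_\rho,\quad\kappa_{\sigma'}=m_{\sigma'}(u)+e_\rho .
\end{equation}

\emph{Step 2: proof of (1) and (2).} In the boundary case $m_\sigma=m_\rho$ on $\hR_\rho$. So $m_\sigma(g)(v)\ge0$ for all nonzero $g\in\hR_\rho$, with equality for units. Now \eqref{unit} gives (1). In the other case \eqref{restrict} shows, for nonzero $g\in\hR_\rho$, that
\begin{equation}\label{sign}
m_\sigma(g)\succ m_{\sigma'}(g)\ \Rightarrow\ m_\sigma(g)(v)>0,\qquad
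m_\sigma(g)=m_{\sigma'}(g)\ \Rightarrow\ m_\sigma(g)(v)=0 .
\end{equation}
Write $\lambda=r/r'$ with positive integers $r,r'$ and take $g=f^{r'}u^r$. This proves (2).

\emph{Step 3: a normal form.} Let $L\subseteq\hR_\rho$ be the field of series in the $x_i$, $i\in\rho$. We claim that there are $y,y'\in\hR_\rho$ with leading terms $x_v,x_{v'}$ and with $yy'\in L$.

For any $y,y'$ with these leading terms, successive approximation expands each element of $\hR_\rho$ as $c+yP+y'P'$. Here $c\in L$, the elements $P$ and $P'$ are convergent power series over $L$ in $y$ and in $y'$ respectively, and no summand has larger leading exponent than the element itself. Start from $y=x_v$ and $y'=x_{v'}$, and expand $yy'$ in this way. As $x_vx_{v'}$ is not standard, there is $\epsilon>0$ such that $P$ and $P'$ have weights at most $w_{v'}-\epsilon$ and $w_v-\epsilon$. We have
$$(y-P')(y'-P)=c+PP' .$$
Hence, after replacing $y,y'$ by $y-P',y'-P$, the new $P,P'$ satisfy the same bounds with $2\epsilon$ in place of $\epsilon$. The process converges to a pair with $yy'=c\in L$ and $m_\rho(c)\prec e_v+e_{v'}$.

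\emph{Step 4: proof of (3).} Put $k=\kappa_\sigma(v)=m_\sigma(u)(v)$. If $g$ is a unit of $\hR_\rho$ with $m_\sigma(g)(v)=0$, then \eqref{sign} for $g$ and $g^{-1}$ gives $m_\sigma(g)=m_{\sigma'}(g)$.

If $c=0$, then $y'$ maps to $0$ in $\hR_\sigma$. By the expansion above, $m_\sigma(u^{\pm1})(v)\geq0$. So $k=0$ and $\kappa_\sigma=\kappa_{\sigma'}$, and any $\delta\succ0$ will do. If $c\ne0$, then $y$ is a unit and we take $g=uy^{-k}$. This gives (3) with
$$\delta=m_\sigma(y)-m_{\sigma'}(y)=e_v+e_{v'}-m_\rho(c).\qedhere$$
\end{proof}

For rational $0<\lambda\le1$ and $0\ne f\in R$ define
$$D_\lambda(f)=\max_\sigma\,\big(m_\sigma(f)+\lambda\kappa_\sigma\big),$$
where $\sigma$ runs over all facets. This is not $-\infty$, by \eqref{restrict} with $\tau=\emptyset$.

Let $N^\lambda$ be the set of $\mu\in\QQ^n_{\ge0}$ such that $\supp\mu$ is an interior face and $\mu-\lambda\kappa_\sigma\in\ZZ^n$ for some facet $\sigma\supseteq\supp\mu$. The last condition then holds for \emph{every} facet containing $\supp\mu$. Indeed $\lambda\kappa_\sigma(v)\in\ZZ$ for $v\in\sigma\setminus\supp\mu$, so Lemma~\ref{ridge}(3) and strong connectivity apply. For $j\in\ZZ$ put
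$$N^\lambda_j=\{\mu\in N^\lambda:\deg\mu=j-\lambda a\}.$$

\begin{Lemma}\label{values}
Let $0\neq f\in R$ and $\mu=D_\lambda(f)$. Then $\mu\in N^\lambda$, and the maximum defining $\mu$ is attained exactly at the facets containing $\supp\mu$. On $R_j\setminus\{0\}$ the function $D_\lambda$ takes exactly $\dim R_j$ values, all in $N^\lambda_j$.
\end{Lemma}

\begin{proof}
Suppose the maximum is attained at $\sigma$. Then $\supp\mu\subseteq\sigma$. By Lemma~\ref{ridge}(1) and (2) all entries of $\mu$ are nonnegative. Moreover, if $v\in\sigma$ and $\mu(v)=0$, then $\sigma\setminus\{v\}$ lies in a second facet, and the maximum is attained there too. By strong connectivity it is attained at all facets containing $\supp\mu$, and no boundary ridge contains $\supp\mu$. Hence $\mu\in N^\lambda$, and $\mu\in N^\lambda_j$ if $f\in R_j$.

If $D_\lambda(g)=\mu$ as well, choose $c\in\KK$ such that the leading terms of $f$ and $cg$ in $\hR_\sigma$ agree. Then $D_\lambda(f-cg)\preceq\mu$. Equality is impossible, since it would have to be attained at $\sigma$. So every value of $D_\lambda$ accounts for exactly one dimension.
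\end{proof}

By Lemma~\ref{ridge}(3), the sign of $\kappa_\sigma(v)$ tells whether $\kappa$ goes down or up when we leave $\sigma$ through the ridge opposite to $v$. The key point is that, on any star, a local minimum of $\kappa$ is a global one.

\begin{Proposition}\label{key}
\begin{enumerate}
\item Let $\sigma$ be a facet and $\tau\subseteq\sigma$. Suppose that $\kappa_\sigma(v)\le0$ for all $v\in\sigma\setminus\tau$. Then $\tau$ is interior, and $\kappa_\sigma\preceq\kappa_{\sigma'}$ for all facets $\sigma'\supseteq\tau$.
\item $|N^1_j|=\dim R_j$ for all $j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The statement involves only $\Delta$, the grading, $w$ and the vectors $\kappa_\sigma$. None of these changes under a field extension.

Suppose that $\KK$ has characteristic $0$. The reduced Gr\"obner basis, a minimal free resolution of $R$, the form $\Omega$ and the fractions $\psi_\sigma$ are defined over a finitely generated $\ZZ$-algebra $B\subseteq\KK$. For $f\in R$, an equality $m_\sigma(f)=\mu$ with $\mu\in\ZZ^n$ is certified by finitely many steps of the division algorithm. By generic freeness, reduction modulo a general maximal ideal of $B$ therefore gives a Gorenstein ring with the same initial ideal, for which $\Omega$ still generates the canonical module and the $\kappa_\sigma$ are the same. So in all cases we may assume that $\KK$ is perfect of characteristic $p>0$.

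(1) Let $q=p^e$ be large. By (B), for $f\in R$ there is $\phi(f)\in R$ with $C^e(f\Omega)=\phi(f)\Omega$. For any facet $\sigma'$, the formula in (B) says that the series $(\phi(f)\psi_{\sigma'})^q\in\hR_{\sigma'}$ consists of those terms of $f\psi_{\sigma'}$ whose exponents are divisible by $q$. Hence
$$m_{\sigma'}(\phi(f))+\kappa_{\sigma'}\ \preceq\ \frac1q\big(m_{\sigma'}(f)+\kappa_{\sigma'}\big),$$
with equality if the right-hand side lies in $\ZZ^n$.

By hypothesis $b=qe_\tau-\kappa_\sigma$ has nonnegative entries, and it is supported on $\sigma$. Put $g=\phi(x^b)$. Since $m_{\sigma'}(x^b)\preceq b$, we get
\begin{equation}\label{cartier}
m_{\sigma'}(g)+\kappa_{\sigma'}\ \preceq\ e_\tau+\frac1q(\kappa_{\sigma'}-\kappa_\sigma)
\end{equation}
for all facets $\sigma'$, with equality for $\sigma'=\sigma$. So $g\ne0$, and the weight of $D_1(g)$ lies between $w\cdot e_\tau$ and $w\cdot e_\tau+O(1/q)$. By Lemma~\ref{values} we have $D_1(g)\in\NN^n$, and only finitely many points of $\NN^n$ lie below a given weight. Hence $D_1(g)=e_\tau$ for large $q$. By Lemma~\ref{values} again, $\tau$ is interior and the left-hand side of \eqref{cartier} equals $e_\tau$ for every $\sigma'\supseteq\tau$. This gives $\kappa_{\sigma'}\succeq\kappa_\sigma$.

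(2) Let $\mu\in N^1_j$ and $\tau=\supp\mu$. Choose $\sigma\supseteq\tau$ with $\kappa_\sigma$ minimal. Since $\tau$ is interior, Lemma~\ref{ridge}(3) shows that the hypothesis of (1) holds. So there is $g$ with $D_1(g)=e_\tau$, and after passing to a homogeneous component we may take $g$ homogeneous. Then $x^{\mu-e_\tau}g\in R_j$ has value $\mu$. Thus every element of $N^1_j$ is a value of $D_1$, and Lemma~\ref{values} finishes the proof.
\end{proof}

\section{The initial module}\label{s:module}

We now pass from $\lambda=1$ to $\lambda=1/2$, by moving points with velocity $\kappa_\sigma$ inside the cone over each facet $\sigma$.

\begin{Proposition}\label{half}
Every element of $N^{1/2}_j$ is the value of $D_{1/2}$ at some element of $R_j$.
\end{Proposition}

\begin{proof}
Let $M$ be an even positive integer divisible by all nonzero entries of all the $\kappa_\sigma$. For $M/2\le i<M$ we construct an injection $N_j^{i/M}\to N_j^{(i+1)/M}$.

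Given $\mu\in N_j^{i/M}$, choose a facet $\sigma\supseteq\supp\mu$ with $\kappa_\sigma$ maximal, and put
$$\mu^+=\mu+\kappa_\sigma/M .$$
Suppose that $k=\kappa_\sigma(v)<0$. By maximality and Lemma~\ref{ridge}(1),(3), we have $v\in\supp\mu$. So $\mu(v)$ is a positive element of $\ZZ+ik/M$. This set is contained in $(k/M)\ZZ$, because $k$ divides $M$. Hence $\mu^+(v)\ge0$.

Thus $\mu^+$ has nonnegative entries. Its support $\tau$ lies in $\sigma$ and contains every $v$ with $\kappa_\sigma(v)>0$. By Proposition~\ref{key}(1) the face $\tau$ is interior, so $\mu^+\in N_j^{(i+1)/M}$. By the same proposition $\kappa_\sigma=\min_{\sigma'\supseteq\tau}\kappa_{\sigma'}$. So $\mu^+$ determines $\kappa_\sigma$, and hence $\mu$.

Together with Lemma~\ref{values} and Proposition~\ref{key}(2), these injections give
$$\dim R_j\le|N_j^{1/2}|\le|N_j^1|=\dim R_j .$$
Therefore the $\dim R_j$ values of $D_{1/2}$ on $R_j$ exhaust $N_j^{1/2}$.
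\end{proof}

\begin{Lemma}\label{sphere}
The link of every interior face of $\Delta$ is a homology sphere over $\KK$.
\end{Lemma}

\begin{proof}
The rings $R$ and $\KK[\Delta]$ are Cohen--Macaulay with the same Hilbert series, so their canonical modules have the same Hilbert series too. Thus the component of degree $j-a$ of $\omega_{\KK[\Delta]}$ has dimension $\dim R_j=|N^1_j|$.

By Hochster's formula \cite[Chapter 5]{BH}, this dimension is the sum of the top reduced Betti numbers of $\lk(\supp\mu)$ over all $\mu\in\NN^n$ of degree $j-a$ with $\supp\mu\in\Delta$. Each link is a strongly connected pseudomanifold. So its top Betti number is at most $1$, and it is $0$ unless $\supp\mu$ is interior, that is, unless $\mu\in N^1_j$. It follows that the top Betti number is $1$ for all interior faces. A face containing an interior face is interior, and the lower homology of all links vanishes by Reisner's criterion. The assertion follows.
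\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a facet $\sigma$ put
$$G(\sigma)=\{v\in\sigma:\kappa_\sigma(v)\text{ is odd}\},$$
and let $\cG$ be the set of these faces. Let $v\in\sigma\setminus G(\sigma)$. By Lemma~\ref{ridge}(1) the ridge $\sigma\setminus\{v\}$ lies in a second facet $\sigma'$, and by Lemma~\ref{ridge}(3) we have $G(\sigma')=G(\sigma)$. By strong connectivity, each $G\in\cG$ is interior and $G(\sigma)=G$ for all facets $\sigma\supseteq G$. With Lemma~\ref{sphere} this proves (1). It also shows that $N^{1/2}$ consists of the pairwise distinct vectors
\begin{equation}\label{points}
b+\tfrac12e_G,\qquad G\in\cG,\quad b\in\NN^n,\quad\supp b\in\st G .
\end{equation}

By Proposition~\ref{half} there are homogeneous $u_G\in R$ with $D_{1/2}(u_G)=\frac12e_G$. Their degrees are as in (2). For every $b\in\NN^n$ with $x^bu_G\ne0$ we have
$$D_{1/2}(x^bu_G)\preceq b+\tfrac12e_G .$$
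If $\supp b\in\st G$, then $x^bu_G\neq0$ and equality holds, as one sees at a facet containing $G\cup\supp b$. Otherwise the right-hand side is not in $N^{1/2}$, and the inequality is strict.

By Lemma~\ref{values}, the elements $x^bu_G$ indexed by \eqref{points} form a $\KK$-basis of $R$. Every other product $x^bu_G$ is a linear combination of basis elements with value $\prec b+\frac12e_G$. Order the monomials $x^b\varepsilon_G$ by the weight of $b+\frac12e_G$. This is a term order, and we have just proved (3) for it.

Part (4) follows from (2) and (3). By the Dehn--Sommerville relations $h_{\lk G}$ is symmetric of degree $d-|G|$, so each summand is symmetric about $(d+a)/2$.
\end{proof}

\section{Consequences}\label{s:cons}

Let $Q$ be a word in the simple reflections of a Coxeter group and let $\pi$ be an element of the group. The facets of the \emph{subword complex} $\Delta(Q,\pi)$ are the complements of the subwords of $Q$ that are reduced words for $\pi$. Knutson and Miller \cite{KM1} proved that it is a shellable ball or sphere, and that a face $G$ is interior if and only if the Demazure product of $Q\setminus G$ is $\pi$. Recall that $\pi$ is \emph{fully commutative} if any two of its reduced words differ by commutations.

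\begin{Corollary}\label{subword}
Let $I$ be a Gorenstein ideal with $\iin_\prec(I)=I_{\Delta(Q,\pi)}$, for instance a Gorenstein Schubert determinantal or Kazhdan--Lusztig ideal. Then Theorem~\ref{main} applies, and each $\lk G$ is a spherical subword complex. If $\pi$ is fully commutative, each $I_{\st G}$ is a complete intersection.
\end{Corollary}

\begin{proof}
The first assertion holds because $\lk G=\Delta(P,\pi)$ with $P=Q\setminus G$. Now let $\pi$ be fully commutative. Put two occurrences of a letter $s$ in $P$ in the same \emph{block} if all letters between them commute with $s$. Let $P'$ be a subword that meets each block once. It arises from $P$ by commutations and moves $ss\to s$, so its Demazure product is $\pi$. Between two occurrences of $s$ in $P'$ there is, in $P$, a whole block of a letter not commuting with $s$. So there is such a letter between them in $P'$ as well.

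Suppose $P'$ is not reduced. Its longest reduced prefix represents an element below $\pi$ in the weak order, hence a fully commutative one, and the next letter $s$ is a right descent of this element. So the prefix contains an $s$ followed only by letters commuting with $s$, a contradiction.

Thus $\lk G$ contains the join of the boundaries of the simplices on the blocks, which is a sphere of the same dimension. The two spheres are therefore equal, and $I_{\st G}$ is generated by the pairwise coprime monomials of the blocks.
\end{proof}

Let $I_t$ be the ideal of $t$-minors of the generic symmetric $N\times N$ matrix. Its initial complex for a diagonal term order does not depend on the field \cite{Co}, and it is a subword complex of type $C_N$ \cite{EFRW}. The variable $x_{ij}$, $i\le j$, carries the letter $s_{j-i}$, and $\pi$ is the element given by the shifted staircase $i\le j\le N-t+1$. Like all the elements given by shifted shapes, it is fully commutative \cite{St}. Since $I_t$ is Gorenstein when $N-t$ is even \cite{Goto}, we obtain:

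\begin{Corollary}\label{symmetric}
Let $2\le t\le N$ with $N-t$ even. Then $S/I_t$ has a presentation whose initial module is a direct sum of square-free monomial complete intersections. Each of them is the Stanley--Reisner ideal of an iterated cone over the boundary of a simplicial polytope, namely a free sum of simplices. The $h$-polynomial of $S/I_t$ is a sum of products $z^j\prod_i(1+z+\dots+z^{k_i})$ with a common center of symmetry.
\end{Corollary}

\begin{Example}
For $N=4$ and $t=2$ the initial complex has $8$ facets. Four of them contain $G=\{x_{14},x_{23}\}$, whose link is a $4$-cycle. Each of the other four is itself a member of $\cG$. Accordingly $1+6z+z^2=(1+z)^2+4z$.
\end{Example}

The $h$-vector of a standard graded Gorenstein domain need not be unimodal \cite{NonU}. On the positive side, Lefschetz theorems are known for $F$-pure Gorenstein rings of characteristic $2$, see \cite{AKOPP,PR}. In characteristic $0$ the next result needs no assumption on the reduction of $I$ modulo $2$.

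\begin{Corollary}\label{lefschetz}
In Theorem~\ref{main}, let the grading be standard and let $\Delta$ be Cohen--Macaulay over $\mathbb{F}_2$, for instance shellable. Then $h_R$ is unimodal. If $\KK$ is infinite of characteristic $0$ or $2$, then a general Artinian reduction of $R$ has the strong Lefschetz property, and $h_R$ is the $h$-polynomial of a simplicial polytope.
\end{Corollary}

\begin{proof}
Each $\lk G$ is a pseudomanifold without boundary that is Cohen--Macaulay over $\mathbb{F}_2$, so it is a homology sphere over $\mathbb{F}_2$. The generic Artinian reduction of such a sphere has the strong Lefschetz property in characteristics $2$ and $0$, see \cite{PP} and \cite[Theorems 1.2 and 1.3]{KX}. Hence all summands in Theorem~\ref{main}(4) are unimodal with the same center, and so is $h_R$.

Now let $\KK$ be as stated, and put $E=\bigoplus_G\KK[\st G](-\deg u_G)$. Take general linear forms $\theta=\theta_1,\dots,\theta_d$ and $\ell$. Then $\theta$ is regular on $E$. Since the centers agree,
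$$\ell^{\,d+a-2i}:(E/\theta E)_i\longrightarrow(E/\theta E)_{d+a-i}$$
is bijective for $2i\le d+a$. By Theorem~\ref{main}(3), $E$ is the special fiber of a flat family over the affine line whose other fibers are isomorphic to $R$, up to rescaling the variables. Regularity of $\theta$ and bijectivity of these maps persist in a general fiber. So $R$ has the asserted Lefschetz property. Consequently $h_R$ satisfies McMullen's conditions, and the theorem of Billera and Lee \cite{BL} provides the polytope.
\end{proof}

A polynomial symmetric about $s/2$ is \emph{$\gamma$-positive} if it is a nonnegative combination of the polynomials $z^i(1+z)^{s-2i}$. Links in a flag complex are flag. So when $I_\Delta$ is generated by quadrics, Theorem~\ref{main}(4) reduces the $\gamma$-positivity of $h_R$ to the same property for flag homology spheres, which is the subject of Gal's conjecture \cite{Gal}. For order complexes we get an unconditional statement.

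\begin{Corollary}\label{asl}
Let $P$ be a finite poset such that every interval of length $2$ in $P\cup\{\hat0,\hat1\}$ has at most four elements. Every standard graded Gorenstein algebra with straightening law on $P$, over any field, has a $\gamma$-positive $h$-polynomial.
\end{Corollary}

\begin{proof}
For a reverse lexicographic order extending $P$, the initial complex is the order complex of $P$. It is pure by \cite{CV}, and hence a pseudomanifold by hypothesis. Each $\lk G$ is the order complex of a subposet. It is a homology sphere over $\KK$, and therefore over $\mathbb{R}$. By Karu \cite{Karu} the $cd$-index of such a poset is nonnegative. The substitution $c=1+z$, $d=2z$ turns the $cd$-index into $h_{\lk G}(z)$, see \cite{Gal}. So $h_{\lk G}$ is $\gamma$-positive, and Theorem~\ref{main}(4) concludes the proof.
\end{proof}

For Gorenstein Hibi rings this is Br\"and\'en's theorem. For Stanley--Reisner rings of Gorenstein$^*$ posets it is the result of Karu and Gal used in the proof.

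\section{An ideal without square-free Gorenstein initial ideals}

Let $\KK$ be algebraically closed and let $S=\KK[y_1,\dots,y_{12},x_1,\dots,x_{16},s,t]$ be standard graded. Let $T$ be the subring generated by the $18$ variables $x_i,s,t$. For $g\in T_{12}$ put
$$q=x_1x_2+x_3x_4+\dots+x_{15}x_{16},\qquad A=x_3x_4\cdots x_{16},\qquad B=y_1\cdots y_{12}+g,$$
$$f_1=sq-t^3,\qquad f_2=Bq-A,\qquad I=(f_1,f_2).$$

\begin{Lemma}\label{example}
For every $g$, the ideal $I$ is a prime complete intersection that satisfies the hypotheses of Theorem~\ref{main}.
\end{Lemma}

\begin{proof}
Take the reverse lexicographic order in which the variables decrease as listed. The elements $f_1$, $f_2$ and $Bf_1-sf_2=sA-t^3B$ have leading monomials
$$sx_1x_2,\qquad y_1\cdots y_{12}\,x_1x_2,\qquad sA .$$
The minimal primes of the square-free ideal $J$ generated by these are $(s,y_i)$, $(s,x_k)$ and $(x_k,x_l)$ with $k\le2<l$. There are $12+2+28=3\cdot14$ of them. So $I$ is a complete intersection, and $J\subseteq\iin(I)$ is unmixed with the same height and multiplicity as $\iin(I)$. Hence $J=\iin(I)$. The complements of the facets are the edges of a bipartite graph. As this graph has no triangle, every ridge lies in at most two facets.

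The ideal $I+(q)=(q,t^3,A)$ has height $3$, so $q$ is regular on $S/I$. After inverting $q$ we can eliminate $s$. The remaining equation is $y_1\cdots y_{12}=A/q-g(x,t^3/q,t)$. Its right-hand side is nonzero, even for $t=0$, because $q$ does not divide $A$. So the equation is irreducible and $I$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
We show that a general $g\in T_{12}$ works. Suppose that $\iin(I)$ is square-free and Gorenstein for some coordinates and some term order. Adding to a coordinate a combination of smaller ones does not change leading monomials. So we may assume that $T$ is generated by $18$ of the coordinates.

A Gorenstein ideal of height $2$ is a complete intersection. By the Hilbert series, $\iin(I)=(M_1,M_2)$ with coprime square-free monomials of degrees $3$ and $14$. Then $M_1=\iin(f_1)$ and $M_2=\iin(\overline{f_2})$, where the bar denotes the remainder on division by $f_1$.

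We claim that $M_2\in T$. Write $B=\sum_\nu\nu B_\nu$, where $B_\nu\in T$ and $\nu$ runs over the monomials in the other $12$ coordinates. Since $f_1\in T$,
$$\overline{f_2}=\overline{B_1q-A}+\sum_{\nu\ne1}\nu\,\overline{B_\nu q}.$$
If $M_2\notin T$, then some $\overline{B_\nu q}$ has a square-free leading monomial coprime to $M_1$. So $(f_1,B_\nu q)$ is a radical ideal of height $2$. But it is contained in $(t^3,q)$, so it is not reduced at its minimal prime $(t,q)$. This contradiction proves the claim.

Write $M_2=\xi_1\cdots\xi_{14}$ with coordinates $\xi_1\succ\dots\succ\xi_{14}$. The quadric $q$ is nondegenerate in $16$ variables, so it lies in no ideal generated by $5$ linear forms. In particular it has a term involving only $\xi_1,\dots,\xi_{13}$, and $\iin(q)\succ\xi_{13}\xi_{14}$. Replace a nonempty set of the factors $\xi_2,\dots,\xi_{12}$ of $\xi_1\cdots\xi_{12}$ by $\xi_1$. This produces $2^{11}-1=2047$ distinct larger monomials; let $W\subseteq T_{12}$ be their span. For $0\neq g'\in W$, the monomial $\iin(g')\iin(q)$ is larger than $M_2$. It is not divisible by $M_1$, which is cubic and coprime to $\iin(g')$. Hence $\iin(\overline{g'q})\succ M_2$.

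Now fix the coordinates, the order, $M_1$ and $M_2$. The difference of two forms $g$ for which $\iin(I)=(M_1,M_2)$ lies in the linear space of those $g'$ for which all monomials of $\overline{g'q}$ are $\preceq M_2$. This space meets $W$ trivially. So these $g$ lie in an affine subspace of $T_{12}$ of codimension at least $2047$.

The coordinates depend on at most $30^2=900$ parameters. There are finitely many choices of $M_1$, $M_2$ and of the order on the monomials of degree at most $14$. For each choice, the condition on the coordinates and on $g$ is constructible. Since $900<2047$, the forms $g$ for which $I$ has a square-free Gorenstein initial ideal in some coordinates lie in a proper closed subset of $T_{12}$.
\end{proof}

For this ideal Theorem~\ref{main} gives two summands. With $[k]=1+z+\dots+z^{k-1}$, the formula in part (4) reads $[3][14]=[2][15]+z^2[12]$.

\begin{thebibliography}{99}

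\bibitem{AKOPP} K.~Adiprasito, E.~Katz, R.~Oba, S.~Papadakis, V.~Petrotou, \emph{Frobenius identities for the volume map on Cohen--Macaulay rings}, arXiv:2605.02479.

\bibitem{BL} L.~Billera, C.~Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A 31 (1981).

\bibitem{Br} P.~Br\"and\'en, \emph{Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture}, Electron. J. Combin. 11(2) (2004).

\bibitem{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BR} W.~Bruns, T.~R\"omer, \emph{$h$-vectors of Gorenstein polytopes}, J. Combin. Theory Ser. A 114 (2007).

\bibitem{Co} A.~Conca, \emph{Gr\"obner bases of ideals of minors of a symmetric matrix}, J. Algebra 166 (1994).

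\bibitem{CDW} A.~Conca, E.~De Negri, V.~Welker, \emph{A Gorenstein simplicial complex for symmetric minors}, arXiv:1409.2135.

\bibitem{CHT} A.~Conca, S.~Ho\c{s}ten, R.~Thomas, \emph{Nice initial complexes of some classical ideals}, arXiv:math/0512283.

\bibitem{CV} A.~Conca, M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. 221 (2020).

\bibitem{EFRW} L.~Escobar, A.~Fink, J.~Rajchgot, A.~Woo, \emph{Gr\"obner bases, symmetric matrices, and type C Kazhdan--Lusztig varieties}, arXiv:2104.09589.

\bibitem{Gal} \'S.~Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005).

\bibitem{Goto} S.~Goto, \emph{On the Gorensteinness of determinantal loci}, J. Math. Kyoto Univ. 19 (1979).

\bibitem{JW} J.~Jonsson, V.~Welker, \emph{A spherical initial ideal for Pfaffians}, Illinois J. Math. 51 (2007).

\bibitem{Karu} K.~Karu, \emph{The $cd$-index of fans and posets}, Compos. Math. 142 (2006).

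\bibitem{KX} K.~Karu, E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, arXiv:2204.07758.

\bibitem{Kn} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{KM1} A.~Knutson, E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004).

\bibitem{KM2} A.~Knutson, E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005).

\bibitem{Kunz} E.~Kunz, \emph{Residues and duality for projective algebraic varieties}, Amer. Math. Soc., 2008.

\bibitem{MN} M.~Musta\c{t}\u{a}, J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).

\bibitem{PP} S.~Papadakis, V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{RW} V.~Reiner, V.~Welker, \emph{On the Charney--Davis and Neggers--Stanley conjectures}, J. Combin. Theory Ser. A 109 (2005).

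\bibitem{SW} D.~Soll, V.~Welker, \emph{Type-B generalized triangulations and determinantal ideals}, Discrete Math. 309 (2009).

\bibitem{St} J.~Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. 5 (1996).

\bibitem{WY} A.~Woo, A.~Yong, \emph{A Gr\"obner basis for Kazhdan--Lusztig ideals}, Amer. J. Math. 134 (2012).

\bibitem{NonU} \emph{Counterexamples to the unimodality conjecture for $h$-vectors of standard graded Gorenstein domains}, arXiv:2612.20699.

\bibitem{GalP} \emph{Gal's conjecture for the $h^*$-polynomials of Gorenstein polytopes}, arXiv:2612.28518.

\bibitem{PR} \emph{Parseval--Rayleigh theory and Lefschetz properties of $F$-pure rings}, arXiv:2612.41352.

\end{thebibliography}

\end{document}
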